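\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newenvironment{demo}[1]{\par\medskip\noindent{\em #1.}\enspace}{\strut\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\bA}{\overline A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\WA}{\mathfrak W(A)}
\newcommand{\teta}{\widetilde\eta}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
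\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{$\mathcal W$ algebras and wreath product convolution\\ at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Frenkel--Wang construction of the Virasoro algebra to every symmetric
Frobenius superalgebra $A$ and every level. We do so by proving that the trace of the
Frobenius Heisenberg category, of any central charge, is a central reduction of the
enveloping algebra of an explicit $\mathcal W$ algebra attached to $A$. A description
of this form was conjectured by Reeks and Savage.
\end{abstract}

\section*{Introduction}

For a finite group $\G$, the class functions on the wreath products $\G\wr S_n$,
$n\ge0$, form a Fock space. Frenkel and Wang \cite{FW} showed that convolution with a
conjugacy class lying over the transpositions is a cubic operator on this space, and
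that its commutators with the Heisenberg generators give Virasoro algebras of central
charge one. For trivial $\G$ the cubic operator is due to Goulden \cite{Go}. Using
Jucys--Murphy elements, Lascoux and Thibon \cite{LT} (for trivial $\G$) and Wang
\cite{W} (for all $\G$) enlarged the Virasoro algebra to $\mathcal W_{1+\infty}$.

These operators come from natural transformations between induction and restriction
functors. Such transformations are organized by Khovanov's Heisenberg category \cite{K}
and by its generalization $\cH_k$, which depends on a Frobenius superalgebra $A$ and an
integer $k$ \cite{S1,BSW2}. The universal algebra of operators obtained in this way is
the trace $T_k$ of $\cH_k$. The setting of \cite{FW,W} is one module over $T_{-1}$ for
$A=\C[\G]$.

Cautis, Lauda, Licata and Sussan \cite{CLLS} identified $T_k$ with a central reduction
of $U(\mathcal W_{1+\infty})$ when $A=\C$ and $k=-1$. Reeks and Savage \cite{RS}
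attached a $\mathcal W$ algebra to every symmetric Frobenius superalgebra, gave a
\emph{linear} isomorphism from a central reduction of its enveloping algebra to $T_k$,
checked some commutators, and conjectured that their map respects products. As they
explain, the method of \cite{CLLS} uses a small generating set and the faithful Fock
representation, and does not work in general.

In this paper we determine the algebra $T_k$ for all symmetric $A$ and all $k\in\Z$.
Theorem~\ref{th_main} is an explicit isomorphism of superalgebras
\[
 U(\WA)/(C+k)\ \cong\ T_k .
\]
Our presentation of $\WA$ and our map are normalized independently of \cite{RS}. We do
not compare them term by term with the formulas there, so our claim concerns this
isomorphism and not their particular linear map. Two further results contain the main
theorems of \cite{FW}. Theorem~\ref{th_conv} computes convolution with all power sums
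of Jucys--Murphy elements in $A\wr S_n$, where $A$ need not be commutative or
semisimple. Theorem~\ref{th_cyc} gives an action of $\WA$ on the cocenters of the
cyclotomic wreath product algebras of any level $\ell$. For $A=\C[\G]$ it yields the
commutator formula of \cite{FW} with Virasoro algebras of central charge $\ell$.

We compute no commutators inside $\cH_k$. We show instead that the proposed generators
of $T_k$ are primitive for a comultiplication. The error in each proposed relation is
then primitive too, hence linear in the generators, and linear expressions can be
detected at level one. The categorical comultiplication is due to Brundan, Savage and
Webster \cite{BSW1,BSW2}; we include a proof of the formal version that we need. Our
generating series are modelled on the operators $\mathcal E_r(z)$ of Okounkov and
Pandharipande \cite{OP}, and the genus count in Theorem~\ref{th_conv} is the graph
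defect of Lehn and Sorger \cite{LS}.

Related results which we do not cover concern the Clifford superalgebra \cite{OR}, the
quantum Heisenberg category with trivial $A$ \cite{MS}, and the Jack deformation
\cite{T}. Heisenberg algebras inside traces of Frobenius Heisenberg categories were
studied in \cite{LRS}.

Sect.~\ref{sect_W} defines $\WA$ and constructs its Fock representation.
Sect.~\ref{sect_wreath} collects the background on wreath product algebras and on
$\cH_k$. Sect.~\ref{sect_conv} contains the main results.

\section{Frobenius algebras and $\mathcal W$ algebras}\label{sect_W}

We work over a field $\kk$ of characteristic zero. Tensor products, commutators,
centers, symmetric algebras and traces of linear maps are taken in the super sense.
Formulas are written for even elements, and are to be read with the Koszul sign rule in
general. The cocenter of an algebra $B$ is $\overline B=B/[B,B]$.

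Let $A$ be a finite-dimensional superalgebra with an even linear form $\tr$ such that
$\tr(aa')$ is symmetric and non-degenerate. Sums over $b$ run over a fixed homogeneous
basis of $A$, and $\tr(b^\vee b')=\delta_{b,b'}$. The tensor
$\tau=\sum_b b\otimes b^\vee$ is symmetric and satisfies
\[
 (a\otimes1)\tau=\tau(1\otimes a),\qquad (1\otimes a)\tau=\tau(a\otimes1).
\]
The form identifies the center $Z$ of $A$ with the dual of $\bA$. For $a,a'\in\bA$ put
\[
 a^\natural=\sum_b bab^\vee\in Z,\qquad a\diamond a'=a\,a'^{\natural}\in\bA,\qquad
 \delta(a)=\sum_b ab\otimes b^\vee\in\bA\otimes\bA .
\]
The product $\diamond$ is $Z$-bilinear, associative and commutative \cite[\S2]{RS}, and
$\delta$ is dual to the multiplication of $Z$. Let $\Omega=\tau^2\in Z\otimes Z$, and
let $\kappa\in Z$ be its image under multiplication. The properties of $\tau$ give
\begin{equation}\label{eq_Omega}
 (z\otimes1)\Omega=(1\otimes z)\Omega,\quad \Omega^2=\kappa\Omega,\quad
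 (\tr\otimes1)\big((a\otimes1)\Omega\big)=a^\natural,\quad
 {\diamond}\circ\delta=\kappa
\end{equation}
for $z\in Z$ and $a\in\bA$.

For an algebra $B$, we regard an even element $\mathbf X\in Z\otimes B$ as the linear
map $\bA\to B$ given by $\mathbf X(a)=(\tr\otimes1)((a\otimes1)\mathbf X)$. Thus
$(\mathbf X\mathbf Y)(a)$ is obtained by applying $\mathbf X\otimes\mathbf Y$ to
$\delta(a)$ and multiplying. The two copies of $\mathbf X$ in $Z\otimes Z\otimes B$ are
denoted by $\mathbf X^{(1)}$ and $\mathbf X^{(2)}$. With $\hbar$ a formal square root of
$\kappa$, set
\[
 \vs(w)=\frac{e^{\hbar w/2}-e^{-\hbar w/2}}{\hbar}
       =w+\frac{\kappa w^3}{24}+\cdots\in Z[[w]].
\]

The Lie superalgebra $\WA$ is the direct sum of an even central line $\kk C$ and of
copies $L_{n,r}(\bA)$ of $\bA$, for $n\in\Z$ and $r\ge0$. We call $n$ the weight. In
terms of
\[
 \bE_n(w;a)=\delta_{n,0}\tr\big(a/\vs(w)\big)\,C+\sum_{r\ge0}L_{n,r}(a)\frac{w^r}{r!},
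\]
the bracket is
$[\bE_m(v;a),\bE_n(w;a')]=\bE_{m+n}\big(v+w;\ \vs(nv-mw)\,a\diamond a'\big)$, or
equivalently
\begin{equation}\label{eq_W}
 [\bE_m^{(1)}(v),\bE_n^{(2)}(w)]=\Omega\,\vs(nv-mw)\,\bE^{(1)}_{m+n}(v+w).
\end{equation}
Both sides are power series, because $\vs(v+w)$ divides $\vs(n(v+w))$. The Jacobi
identity follows from the properties of $\diamond$ and the identity
$\sum_{\rm cyclic}\vs(\alpha\wedge\beta)\,\vs((\alpha+\beta)\wedge\g)=0$ for plane
vectors. A module has level $\ell$ if $C$ acts by $\ell$. The coefficient of $vw$ in
\eqref{eq_W} is the Virasoro relation
\begin{equation}\label{eq_vir}
 [L_{m,1}(a),L_{n,1}(a')]=(n-m)L_{m+n,1}(a\diamond a')
 +\delta_{m,-n}\frac{n^3-n}{12}\tr(\kappa\,a\diamond a')\,C .
\end{equation}

\begin{remark}\rm
If $\hbar$ can be chosen in $Z$, then $\bE_n(w;a)\mapsto t^ne^{w(D+n\hbar/2)}a$
identifies $\WA/\kk C$ with $\kk[t^{\pm1},D]\otimes\bA$, with the bracket
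\[
 [t^mf(D)a,\,t^ng(D)a']=t^{m+n}\,\frac{f(D+n\hbar)g(D)-f(D)g(D+m\hbar)}{\hbar}\,
 a\diamond a' .
\]
For $A=\C$ we obtain $\mathcal W_{1+\infty}$.
\end{remark}

Let $S_A$ be the symmetric algebra on copies $p_n(\bA)$ of $\bA$, $n\ge1$. For $n>0$
let $\bP_n(a)$ be multiplication by $p_n(a)$, and let $\bP_{-n}(a)$ be the derivation
$p_m(a')\mapsto n\delta_{m,n}\tr(a\diamond a')$. Put $\bP_0=0$. Then
$[\bP_m^{(1)},\bP_n^{(2)}]=n\delta_{m,-n}\Omega$. Normal ordering moves negative
indices to the right. We define $\bV_n(w)\in(Z\otimes\End S_A)[[w]]$ by
\[
 \bV(y,w)=\sum_{n\in\Z}\bV_n(w)y^n
 =\no{\exp\Big(\sum_{r\ne0}\frac{\vs(rw)}{r}\bP_ry^r\Big)} .
\]

\begin{proposition}\label{prop_fock}
The formula $\bE_n(w)=\bV_n(w)/\vs(w)$ makes $S_A$ a $\WA$-module of level one, on
which $L_{n,0}(a)$ acts by $\bP_n(a)$.
\end{proposition}

\begin{demo}{Proof}
Since $\bV_n(w)=\delta_{n,0}+w\bP_n+O(w^2)$, only \eqref{eq_W} has to be checked. Put
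$\zeta=y'/y$ and $q_\pm=e^{\hbar(v\pm w)/2}$. The product
$\bV^{(1)}(y,v)\bV^{(2)}(y',w)$ is $e^{\Omega g}$ times its normally ordered form, where
\[
 g=\sum_{r>0}\vs(rv)\vs(rw)\frac{\zeta^r}{r},\qquad
 e^{\kappa g}=\frac{(1-q_-\zeta)(1-q_-^{-1}\zeta)}{(1-q_+\zeta)(1-q_+^{-1}\zeta)} .
\]
The last identity holds with $\kappa$ an indeterminate. As $\Omega^2=\kappa\Omega$, it
gives
\[
 e^{\Omega g}=1+\Omega\,\frac{e^{\kappa g}-1}{\kappa}
 =1+\Omega\,\vs(v)\vs(w)\sum_{j>0}\frac{\vs(j(v+w))}{\vs(v+w)}\,\zeta^j .
\]
Write $\no{\bV(y,v)\bV(y',w)}=\sum N_{i,i'}y^iy'^{i'}$. After multiplication by $\Omega$
the two copies of $Z$ may be identified. Subtracting the product in the opposite order,
we get
\begin{equation}\label{eq_wick}
 [\bV_m^{(1)}(v),\bV_n^{(2)}(w)]=\Omega\,\vs(v)\vs(w)
 \sum_{j\in\Z}\frac{\vs(j(v+w))}{\vs(v+w)}\,N^{(1)}_{m+j,n-j}.
\end{equation}
Now $\vs(rv)e^{r\hbar w/2}+\vs(rw)e^{-r\hbar v/2}=\vs(r(v+w))$, so that
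$\no{\bV(ye^{\hbar w/2},v)\bV(ye^{-\hbar v/2},w)}=\bV(y,v+w)$. The coefficient of
$y^{m+n}$ reads
\[
 \sum_j q_+^{\,j}N_{m+j,n-j}=e^{\hbar(nv-mw)/2}\,\bV_{m+n}(v+w).
\]
This is an identity of normally ordered expressions with $\hbar$ an indeterminate. Its
odd part in $\hbar$ gives $\sum_j\vs(j(v+w))N_{m+j,n-j}=\vs(nv-mw)\bV_{m+n}(v+w)$, which
turns \eqref{eq_wick} into \eqref{eq_W}.
\end{demo}

For a monomial $M=\prod_i p_{n_i}(a_i)$ and a set $I$ of indices, let $M_I$ be $M$ with
the factors indexed by $I$ deleted. The cubic operator attached to $z\in Z$ is
\begin{equation}\label{eq_cubic}
 \Delta_zM=\sum_{i<j}n_in_j\,p_{n_i+n_j}(z\,a_i\diamond a_j)M_{\{i,j\}}
 +\sum_i\frac{n_i}{2}\sum_{0<r<n_i}(\bP_r\bP_{n_i-r})(za_i)M_{\{i\}} .
\end{equation}
It need not belong to the image of $\WA$, because $\diamond$ need not have a unit.

\begin{lemma}\label{lem_ham}
On $S_A$ we have $[\Delta_1,L_{n,r}(a)]=nL_{n,r+1}(a)$ for $n\neq0$.
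\end{lemma}

\begin{demo}{Proof}
We first check that
\begin{equation}\label{eq_DP}
 [\Delta_1,\bP_n]=\frac n2\sum_{i+j=n}\no{\bP_i\bP_j} .
\end{equation}
For $i,j>0$, the operator $(\bP_i\bP_{-j})(a)$ is the derivation
$p_j(a')\mapsto j\,p_i(a\diamond a')$, and $(\bP_{-i}\bP_{-j})(a)$ contracts an ordered
pair of factors $p_i(a'),p_j(a'')$ to $ij\tr(a\diamond a'\diamond a'')$. If $n>0$, the
commutator consists of the terms of \eqref{eq_cubic} which involve the new factor
$p_n(a)$. If $n<0$, it is minus the sum of the terms in which $\bP_n(a)$ removes a
factor produced by $\Delta_1$. In both cases these terms give \eqref{eq_DP}.

Let $K$ be an indeterminate. Let $\mathcal U$ be the $\kk[K]$-algebra with generators
$P_n$, $n\ne0$, and relations $[P_m,P_n]=n\delta_{m,-n}K$, completed by allowing
infinite sums of normally ordered monomials of a fixed weight. It has no $K$-torsion and
is commutative modulo $K$. Hence $D=K^{-1}\ad Q$ is a derivation of $\mathcal U$, where
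$Q=\frac16\sum_{i+j+l=0}\no{P_iP_jP_l}$.

The proof of Proposition~\ref{prop_fock} is valid in $\mathcal U$ with $K$ in place of
both $\Omega$ and $\kappa$. It gives $[E_0(v),E_n(w)]=K\vs(nv)E_n(v+w)$. The coefficient
of $v^2$ in $E_0(v)$ is $Q$, so
\[
 DE_n(w)=n\,\partial_wE_n(w),\qquad\text{and in particular}\qquad
 DP_n=\frac n2\sum_{i+j=n}\no{P_iP_j}.
\]
By \eqref{eq_DP}, the homomorphism $\mathcal U\to Z\otimes\End S_A$ with
$P_n\mapsto\bP_n$ and $K\mapsto\kappa$ intertwines $D$ with $\ad\Delta_1$ on monomials.
It does so on infinite sums too, since only finitely many terms contribute on a given
vector. The lemma follows.
\end{demo}

\section{Wreath product algebras and the Heisenberg category}\label{sect_wreath}

For an algebra $B$ let $B_n=B^{\otimes n}\rtimes S_n$. Inside $B_n$, a subscript
indicates the tensor factor in which an element is placed. Given
$h=(h_1\otimes\cdots\otimes h_n)\pi$ and a cycle $(i_1\,\cdots\,i_m)$ of $\pi$, we call
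the class of $h_{i_m}\cdots h_{i_1}$ in $\overline B$ the label of the cycle. Modulo
commutators with $B^{\otimes n}$, tensor factors can be moved around a cycle, and the
labels give an isomorphism
\begin{equation}\label{eq_labels}
 B_n/[B^{\otimes n},B_n]\cong\bigoplus_{\pi\in S_n}
 \overline B^{\,\otimes\{\text{cycles of }\pi\}} .
\end{equation}
Taking $S_n$-coinvariants, we get the characteristic map. It is an isomorphism
\begin{equation}\label{eq_ch}
 \ch:\bigoplus_{n\ge0}\overline{B_n}\longrightarrow
 S\Big(\bigoplus_{m\ge1}p_m(\overline B)\Big)
\end{equation}
which sends $h$ to the product, over its cycles, of $p_{\rm length}({\rm label})$. We
use it to identify $\bigoplus_n\overline{A_n}$ with $S_A$.

The affine wreath product algebra $H_n$ \cite{S2} is generated by $A_n$ and commuting
even elements $x_1,\dots,x_n$. These commute with $A^{\otimes n}$, and for
$s_i=(i\ i{+}1)$ they satisfy
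\[
 x_{i+1}s_i-s_ix_i=\tau_{i,i+1},\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
\]
The elements $\sum_iz_ix_i^r$, $z\in Z$, are central. For a monic polynomial
$f\in Z[u]$ with even coefficients, the cyclotomic quotient is $H_n^f=H_n/(f(x_1))$, the
coefficients being placed in the first factor. We put $R^f=\bigoplus_n\overline{H_n^f}$
and call $1\in H_0^f=\kk$ the vacuum. If $f=u$, then $H_n^f=A_n$ and $R^f=S_A$, and
$x_i$ becomes the Jucys--Murphy element
\[
 \xi_i=\sum_{j<i}\xi_{ji},\qquad \xi_{ji}=\tau_{ji}\,(j\ i).
\]

The monoidal supercategory $\cH_k$ \cite[Definition~1.1]{S1} is generated by objects
$E,F$ and morphisms
\[
 x,\,a:E\to E\ \ (a\in A),\qquad s:EE\to EE,\qquad
 \eta:\one\to FE,\qquad\epsilon:EF\to\one .
\]
For $g\in\End(E)$ write $\eta_g=(1_F\otimes g)\eta$ and
$\epsilon_g=\epsilon(g\otimes1_F)$. Let
\[
 t=(1_{FE}\otimes\epsilon)(1_F\otimes s\otimes1_F)(\eta\otimes1_{EF}):EF\to FE.
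\]
There are three kinds of relations. First, $x,a,s$ define an action of $H_n$ on $E^n$,
the factors being numbered from the right. Second, $\eta$ and $\epsilon$ are the unit
and counit of an adjunction. Third, the following matrix is invertible, where
$0\le r<|k|$ and $b$ runs over the basis of $A$:
\begin{equation}\label{eq_inv}
\begin{aligned}
 (t,\ \epsilon_{b^\vee x^r})^{T}&:EF\to FE\oplus\one^{\oplus k\dim A}&&(k\ge0),\\
 (t,\ \eta_{bx^r})&:EF\oplus\one^{\oplus |k|\dim A}\to FE&&(k\le0).
\end{aligned}
\end{equation}

The trace $T_k$ is the quotient of $\bigoplus_X\End(X)$ by the span of all $gh-hg$. We
write $\cl g$ for the class of $g$. It is an algebra under
$\cl g\cl h=\cl{g\otimes h}$, graded by weight, where $E$ and $F$ have weights $1$ and
$-1$.

We quote the following facts. Parts (a) and (b) are contained in
\cite[Theorems~1.2 and 1.3]{S1} and \cite[\S5]{BSW2}, and part (c) in the basis theorem
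\cite[Theorem~7.2]{BSW2}. For (d) see \cite{S1,S2,BSW2}. The subscripts $+$ and $-$
denote the polynomial part and the strictly negative part of a series in $u^{-1}$.

\begin{theorem}\label{th_known}
{\rm(a)} The category $\cH_k$ is strictly pivotal. We write $g\mapsto g^*$ for the mate
with respect to $\eta$ and $\epsilon$.

{\rm(b)} There are an even morphism $\teta:\one\to EF$ (the left cup) and an even series
$O(u)\in u^{-k}\big(1+u^{-1}(Z\otimes\End\one)[[u^{-1}]]\big)$ (minus the series of
clockwise bubbles) with the following properties. Put $\teta_g=(g\otimes1_F)\teta$. For
$f\in Z[u]$,
\begin{equation}\label{eq_curl}
 t\,\teta_{f(x)}=\eta_{(fO)_+(x)},\qquad
 \sum_b b\otimes\epsilon_{b^\vee(u-x)^{-1}}\,\teta_{f(x)}=-(fO)_-(u),
\end{equation}
where coefficients in $\End\one$ act on the source $\one$. Moreover, with the second
factor of $\Omega$ acting on $E$,
\begin{equation}\label{eq_slide}
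 O(u)\otimes1_E=\big(1-\Omega(u-x)^{-2}\big)\big(1_E\otimes O(u)\big).
\end{equation}

{\rm(c)} The algebra $\End\one$ is nonzero and is generated by the coefficients of
$O(u)(a)$, $a\in\bA$. Modulo morphisms which factor through shorter words in $E$ and
$F$, the space $\End(E^mF^n)$ is spanned by the morphisms $g\otimes h^*\otimes\beta$
with $g\in H_m$, $h\in H_n$ and $\beta\in\End\one$.

{\rm(d)} If $f$ has degree $\ell\ge1$, then $\cH_{-\ell}$ acts on the finitely generated
projective right modules over the algebras $H_N^f$, $N\ge0$. Here $E$ is induction, $F$
is restriction, $\eta$ and $\epsilon$ are the usual unit and counit, and $g\in H_n$ acts
on $-\otimes_{H_N^f}H_{N+n}^f$ by left multiplication in the last $n$ positions.
\end{theorem}

By (a), $*$ induces an anti-automorphism of $T_k$ which fixes $\End\one$. The pivotal
trace $T_k\to\End\one$ sends $1$ to $1$, so $T_k\ne0$. By (d), the algebra $T_{-\ell}$
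acts on $R^f$, since the Hattori--Stallings trace identifies $R^f$ with the trace of the
category of projective modules.

We will use the following observation twice. In any category where \eqref{eq_inv} is
invertible, \emph{the pair $(\teta,O)$ is determined by \eqref{eq_curl} for $f=1$ and by
the leading term $u^{-k}$ of $O$}. Indeed, for $k\ge0$ these conditions prescribe
$t\teta$ and $\epsilon_{b^\vee x^r}\teta$ for $r<k$, hence $\teta$. For $k<0$ the first
equation expresses $\eta_{x^{-k}}$ through the matrix \eqref{eq_inv}, and so it
determines $\teta$ and $O_+$. In both cases the second equation then gives $O_-$.

\section{$\mathcal W$ algebras and convolution}\label{sect_conv}

We begin with level one. For $z\in Z$, let $\cG(z;w)$ be the operator on $S_A$ which
multiplies $\overline{A_n}$ by the central element $\sum_iz_ie^{w\xi_i}$, for every $n$.
For a partition $\mu$, let $l(\mu)$ be its length, let $\mathsf z_\mu$ be the order of
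the centralizer of a permutation of type $\mu$, and put $\bP_\mu=\prod_j\bP_{\mu_j}$.

\begin{theorem}\label{th_conv}
Let $M=\prod_ip_{n_i}(a_i)$. For a nonempty set $I$ of indices put
$n_I=\sum_{i\in I}n_i$, and let $a_I$ be the $\diamond$-product of the $a_i$, $i\in I$.
Then
\begin{equation}\label{eq_conv}
 \cG(z;w)M=\sum_{I\ne\emptyset}\ \sum_{\mu\vdash n_I}\frac1{\mathsf z_\mu}\,
 \bP_\mu\Big(\frac{\prod_j\vs(\mu_jw)\prod_{i\in I}\vs(n_iw)}{\vs(w)^2}\,z\,a_I\Big)M_I .
\end{equation}
In particular multiplication by $\sum_iz_i\xi_i$ is the operator $\Delta_z$, and
\begin{equation}\label{eq_V0}
 \bV_0(w)(a)=\tr(a)+\cG\big(\vs(w)^2a^\natural;w\big).
\end{equation}
\end{theorem}

\begin{demo}{Proof}
The coefficient of $w$ in \eqref{eq_conv} is \eqref{eq_cubic}. The annihilating half of
$\bV(y,w)$ is the substitution $p_n(a')\mapsto p_n(a')+\vs(nw)a'^\natural y^{-n}$, and
$a\prod_{i\in I}a_i^\natural=a^\natural a_I$ in $\bA$. So \eqref{eq_conv} implies
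\eqref{eq_V0}, and the two are equivalent for $A=\kk$ with $\tr(1)=1$. In that case
\eqref{eq_V0} is the formula of Lascoux and Thibon \cite{LT} (see also \cite{W}). We
reduce the general case to this one.

The element $\xi_{ji}$ commutes with $A^{\otimes n}$, so it acts on \eqref{eq_labels}.
If $i$ and $j$ lie in one cycle, place its label $a$ in position $i$. The cycle is cut
in two, with labels $\sum_bab\otimes b^\vee=\delta(a)$. If they lie in different cycles,
place the labels $a,a'$ in positions $i,j$. The cycles are joined, with label
$\sum_baba'b^\vee=a\diamond a'$.

Represent $M$ by a permutation $\pi$ with labelled cycles, and multiply it by a term
$\xi_{j_ri}\cdots\xi_{j_1i}$ of $\xi_i^r$. Let $I$ index the cycles of $\pi$ which meet
$\{i,j_1,\dots,j_r\}$, and suppose that their union splits into $l$ cycles of the
product. We claim that these $l$ cycles have the labels
\[
 \delta^{(l)}(\kappa^ga_I),\qquad 2g=r+2-|I|-l,
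\]
where $\delta^{(l)}$ is dual to the $l$-fold product of $Z$. This is clear for $r=0$.
The map $\delta^{(l)}$ is symmetric and $Z$-linear in each slot. A further factor has
one of three effects. It may cut one of the $l$ cycles, which raises $l$ by one. It may
join two of them, which lowers $l$ by one and multiplies by
${\diamond}\circ\delta=\kappa$. Or it may attach a new cycle with label $a$, which
multiplies by $a^\natural$ and raises $|I|$ by one. The claim follows by induction.

The coefficient of $w^r/r!$ in $\cG(z;w)M$ is therefore
\[
 \sum_{I,\mu}N_r(I,\mu)\,\bP_\mu(z\kappa^ga_I)M_I,\qquad 2g=r+2-|I|-l(\mu).
\]
The integer $N_r(I,\mu)$ counts the terms which meet exactly the cycles in $I$ and
produce the type $\mu$. It does not depend on $A$, and it is unchanged if $\pi$ is
replaced by its restriction to the ordered union of the cycles in $I$. Apply the case
$A=\kk$ to this restriction and use induction on $|I|$. We find that
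$\sum_rN_r(I,\mu)w^r/r!$ is the value at $\kappa=1$ of
\[
 \mathsf z_\mu^{-1}\,\vs(w)^{-2}\prod_j\vs(\mu_jw)\prod_{i\in I}\vs(n_iw).
\]
The coefficient of $w^r$ in this series is a rational multiple of $\kappa^g$. This
proves \eqref{eq_conv}.
\end{demo}

We now turn to arbitrary $k$. For $n>0$ put $\bar x=(x_1+\cdots+x_n)/n$ and
$\sigma_n=(1\,2\cdots n)$. Define series $\bE^k_n(w)$ with coefficients in
$Z\otimes T_k$ by
\begin{gather*}
 \bE_n^k(w;a)=\cl{e^{w\bar x}a_1\sigma_n},\qquad
 \bE_{-n}^k(w;a)=\cl{(e^{w\bar x}a_1\sigma_n)^*},\\
 \bE_0^k(w)=\frac1{\vs(w)}\Res_u\Big(e^{uw}\,\frac{\partial_uO(u)}{O(u)}\Big).
\end{gather*}
Here $\Res_u$ is the coefficient of $u^{-1}$. Since $\bar x$ is central, the first two
series depend only on the class of $a$ in $\bA$. The third is $-k/\vs(w)$ plus a power
series. Note that $\bE_n^k(w;a)^*=\bE_{-n}^k(w;a)$ for all $n\in\Z$.

\begin{theorem}\label{th_main}
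For every symmetric Frobenius superalgebra $A$ and every $k\in\Z$, the assignment
$\bE_n(w)\mapsto\bE_n^k(w)$ defines an isomorphism of superalgebras
\[
 U(\WA)/(C+k)\longrightarrow T_k .
\]
If $A$ is graded and $\tr$ has degree $-2d$, it is an isomorphism of graded
superalgebras, where $\deg L_{n,r}(a)=\deg a+2dr$.
\end{theorem}

Four lemmas precede the proof. Let $V=\bigoplus_{n,r}L_{n,r}(\bA)$. Choose a basis of
$V$ consisting of homogeneous elements $L_{n,r}(a)$, and order it so that positive
weights come first, then negative weights, then weight zero. The assignment in the
theorem, with $C\mapsto-k$, is a linear map $V\to T_k$. Sending ordered monomials to
ordered products, we extend it to a linear map
\[
 \phi_k:S(V)\longrightarrow T_k .
\]

\begin{lemma}\label{lem_span}
The map $\phi_k$ is surjective.
\end{lemma}

\begin{demo}{Proof}
By \eqref{eq_inv}, every word in $E$ and $F$ is isomorphic to some $E^mF^n$ modulo
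morphisms which factor through shorter words. Theorem~\ref{th_known}(c) and induction on
length show that the products $\cl g\cl{h^*}\cl\beta$ span $T_k$.

Filter $H_m$ by degree in the $x_i$. The associated graded algebra is a quotient of
$A[x]^{\otimes m}\rtimes S_m$, and \eqref{eq_ch} for $B=A[x]$ sends
$\bar x^ra_1\sigma_n$ to $p_n(ax^r)$. By induction on degree, $\cl g$ is a combination
of ordered monomials in the generators of positive weight. This holds for any order, so
applying $*$ gives the corresponding statement for $\cl{h^*}$. Finally, $\End\one$ is
supercommutative, and $O(u)$ can be recovered from $\bE_0^k(w)$.
\end{demo}

\begin{lemma}\label{lem_prim}
For every $k$ there is an algebra homomorphism $\Psi:T_k\to T_{k+1}\otimes T_{-1}$ such
that
\[
 \Psi\big(\bE_n^k(w;a)\big)=\bE_n^{k+1}(w;a)\otimes1+1\otimes\bE_n^{-1}(w;a),
 \qquad n\in\Z .
\]
\end{lemma}

\begin{demo}{Proof}
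Steps 1--3 construct a formal version of the comultiplication of \cite{BSW1,BSW2}.
Step~4 computes it on the trace.

Let $\la$ be an indeterminate. Take the product $\cH_{k+1}\boxtimes\cH_{-1}$, allow
Laurent series in $\la^{-1}$ of morphisms, and let $\mathcal C$ be the additive
envelope. One prime refers to the first factor and two primes to the second; we call
these the two colours. Put $X'=x'$ and $X''=x''+\la$. Then $X'-X''$ is invertible on
$E'E''=E''E'$.

\medskip\noindent{\em Step 1: the functor.}
Put $\Psi(E)=E'\oplus E''$ and $\Psi(F)=F'\oplus F''$. Let $\Psi(x)=X'\oplus X''$, and
let $\Psi(a)$, $\Psi(\eta)$, $\Psi(\epsilon)$ be the sums of their two coloured copies.
Let $\Psi(s)$ be $s'$ on $E'E'$, $s''$ on $E''E''$, and
\begin{equation}\label{eq_matrix}
 \begin{pmatrix}\alpha&1-\alpha^2\\1&-\alpha\end{pmatrix}
 \quad\text{on }E'E''\oplus E''E',\qquad \alpha=\frac{\tau}{X'-X''}.
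\end{equation}
The adjunction relations and the relations of $H_2$ are immediate.

For the braid relation, consider two strands $1,2$ of the first colour and a strand $0$
of the second. Put $\alpha_i=\tau_{0i}/(X_i-X_0)$ and $\beta_i=1-\alpha_i^2$, and write
$s$ for the crossing of strands $1$ and $2$. On the three summands given by the position
of strand $0$, the morphisms $\Psi(s_1)$ and $\Psi(s_2)$ are
\[
 \begin{pmatrix}\alpha_1&\beta_1&0\\1&-\alpha_1&0\\0&0&s\end{pmatrix},\qquad
 \begin{pmatrix}s&0&0\\0&\alpha_2&\beta_2\\0&1&-\alpha_2\end{pmatrix}.
\]
Each $\beta_i$ commutes with each $\alpha_j$. The relations of $H_2$, together with
$\tau_{12}\tau_{01}=\tau_{01}\tau_{02}$ and $\tau_{01}\tau_{12}=\tau_{02}\tau_{01}$, give
\[
 s\alpha_1-\alpha_2s=\alpha_1\alpha_2,\qquad \alpha_1s-s\alpha_2=\alpha_2\alpha_1 .
\]
It follows that
\begin{gather*}
 s\alpha_1s=\alpha_1s\alpha_1+\beta_1\alpha_2,\qquad
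 s\alpha_2s=\alpha_1\beta_2-\alpha_2s\alpha_2,\\
 \beta_2s-s\beta_1=s\beta_2-\beta_1s=\alpha_1\alpha_2\alpha_1+\alpha_2\alpha_1\alpha_2,
 \qquad s\beta_1\beta_2=\beta_1\beta_2s .
\end{gather*}
These identities give the nine entries of the braid relation. If the colours are
exchanged, both matrices are transposed. The identities are stable under reversal of
products, so the braid relation holds in that case too.

\medskip\noindent{\em Step 2: invertibility of \eqref{eq_inv}.}
The morphism $\Psi(t)$ maps $E'F''$ to $F''E'$ and $E''F'$ to $F'E''$ by morphisms
congruent to the identity modulo $\la^{-1}$. These are invertible, and $\Psi(\eta)$,
$\Psi(\epsilon)$ do not involve these summands, so we discard them. What remains is
\[
 \begin{pmatrix}t'&N'\\N''&t''\end{pmatrix}:E'F'\oplus E''F''\to F'E'\oplus F''E'' .
\]
The entries $N'$ and $N''$ come from the diagonal of \eqref{eq_matrix}:
\[
 N'=-\sum_{i\ge0}\sum_b\eta'_{bx^i}\,\epsilon''_{b^\vee(x+\la)^{-i-1}},\qquad
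 N''=\sum_{i\ge0}\sum_b\eta''_{b(x+\la)^{-i-1}}\,\epsilon'_{b^\vee x^i}.
\]
Let $Y_r$ denote the copy of $\one^{\oplus\dim A}$ which belongs to the exponent $r$ in
\eqref{eq_inv}. In the second factor we identify $F''E''$ with $E''F''\oplus Y$, where
$Y=\one^{\oplus\dim A}$.

Suppose that $k\ge0$, and use \eqref{eq_inv} to decompose $E'F'$. We must invert a map
\[
 F'E'\oplus E''F''\oplus Y_0\oplus\cdots\oplus Y_k\longrightarrow
 F'E'\oplus E''F''\oplus Y_0\oplus\cdots\oplus Y_{k-1}\oplus Y .
\]
The restriction of $\la^{r+1}N''$ to $Y_r$ is congruent modulo $\la^{-1}$ to the
identity $Y_r\to Y$. The component $E''F''\to Y_r$ is a polynomial in $\la$ of degree at
most $r$. Multiply the column $Y_r$ by $\la^{r+1}$ and the row $Y_r$ by $\la^{-r-1}$.
All entries are now power series in $\la^{-1}$, and the constant term is
\[
 (p,q,y_0,\dots,y_k)\longmapsto(p,q,y_0,\dots,y_{k-1},\,y_0+\cdots+y_k).
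\]
This is invertible.

Suppose that $k=-\ell<0$, and use \eqref{eq_inv} to decompose $F'E'$. We must invert a
map
\[
 E'F'\oplus E''F''\oplus Y_0\oplus\cdots\oplus Y_{\ell-1}\longrightarrow
 E'F'\oplus E''F''\oplus Y_0\oplus\cdots\oplus Y_{\ell-2}\oplus Y .
\]
Its column $Y_r$ is $(\eta'_{bx^r},\eta''_{b(x+\la)^r})$, and the component of $N'$ in
$Y_r$ is divisible by $\la^{-r-1}$. Multiply the column $Y_r$ by $\la^{-r}$ and the row
$Y_r$ by $\la^r$. Again all entries are power series in $\la^{-1}$. For some morphism
$\chi$, the constant term is
\[
 (p,q,y_0,\dots,y_{\ell-1})\longmapsto
 (p+\chi y_{\ell-1},\,q,\,y_0,\dots,y_{\ell-2},\,y_0+\cdots+y_{\ell-1}).
\]
This is invertible too. Hence $\Psi:\cH_k\to\mathcal C$ is a monoidal functor.

\medskip\noindent{\em Step 3: bubbles.}
We show that $\Psi(O(u))$ equals $\Phi(u)=O'(u)O''(u-\la)$. The series $\Phi$ is a
combination of the functions $u^i(u-\la)^j$. Decomposing each into partial fractions, we
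write $\Phi=\Phi_++\Phi_0+\Phi_\la$, where $\Phi_0$ and $\Phi_\la$ are the polar parts at
$0$ and $\la$. Put
\[
 \nu'=\teta'_{O''(X'-\la)},\qquad \nu''=\teta''_{O'(X'')} .
\]
Applying \eqref{eq_curl} in each factor, we obtain
\begin{align*}
 t'\nu'&=\eta'_{(\Phi_++\Phi_\la)(X')},&
 \textstyle\sum_bb\otimes\epsilon'_{b^\vee(u-X')^{-1}}\nu'&=-\Phi_0(u),\\
 t''\nu''&=\eta''_{(\Phi_++\Phi_0)(X'')},&
 \textstyle\sum_bb\otimes\epsilon''_{b^\vee(u-X'')^{-1}}\nu''&=-\Phi_\la(u).
\end{align*}
All sums converge in $\la^{-1}$. Indeed, $u^i(u-\la)^j$ contributes terms of degree at
most $i+j$ in $\la$ to the equations on the left, and of degree at most $i+j+p$ to the
coefficient of $u^{-p}$ in those on the right.

The equations on the right give $N''\nu'=-\eta''_{\Phi_0(X'')}$ and
$N'\nu''=-\eta'_{\Phi_\la(X')}$. Consequently the pair $(\nu'+\nu'',\Phi)$ satisfies
\eqref{eq_curl} for $f=1$, with $t,\eta,\epsilon,x$ replaced by their images under
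$\Psi$. The uniqueness noted at the end of Sect.~\ref{sect_wreath} gives $\Psi(O)=\Phi$.

\medskip\noindent{\em Step 4: long cycles.}
The functor induces an algebra homomorphism
$\Psi:T_k\to(T_{k+1}\otimes T_{-1})((\la^{-1}))$. We claim that
\begin{equation}\label{eq_prim}
 \Psi\big(\bE_n^k(w;a)\big)=\bE_n^{k+1}(w;a)\otimes1+e^{\la w}\,1\otimes\bE_n^{-1}(w;a).
\end{equation}
For $n=0$ this follows from Step~3 by taking logarithmic derivatives.

Let $n>0$. For $\pi\in S_n$, the morphism $\Psi(\pi)$ is a power series in $\la^{-1}$;
let $\Psi_0(\pi)$ be its constant term. Then $\Psi_0$ is also an action of $S_n$, in
which \eqref{eq_matrix} is replaced by the flip of the two summands. Both actions
commute with $\Psi(\bar x)$, and they permute the $\Psi(a_i)$ in the same way. Hence
\[
 J=\frac1{n!}\sum_{\pi\in S_n}\Psi(\pi)\Psi_0(\pi)^{-1}
\]
commutes with $\Psi(\bar x)$ and $\Psi(a_1)$. It has constant term $1$, so it is
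invertible, and $\Psi(\pi)J=J\Psi_0(\pi)$. Thus $\Psi(\bar x^ra_1\sigma_n)$ is conjugate
to $\Psi(\bar x^ra_1)\Psi_0(\sigma_n)$.

The summands of $(E'\oplus E'')^n$ are indexed by sequences of colours, and
$\Psi_0(\sigma_n)$ rotates these sequences. Only the two constant sequences are fixed,
so only they contribute to the trace. This gives \eqref{eq_prim} for $n>0$. Since
$\Psi(\eta)$ and $\Psi(\epsilon)$ are diagonal, $\Psi$ commutes with taking mates, and
mates are computed entry by entry. This gives \eqref{eq_prim} for $n<0$.

By \eqref{eq_prim} and Lemma~\ref{lem_span}, the image of $\Psi$ lies in
$(T_{k+1}\otimes T_{-1})[\la]$. Setting $\la=0$ proves the lemma.
\end{demo}

For any $f$, let $\Delta_z$ denote multiplication by $\sum_iz_ix_i$ on $R^f$. By
Theorem~\ref{th_conv}, this agrees with \eqref{eq_cubic} when $f=u$.

\begin{lemma}\label{lem_level}
Let $f$ have degree $\ell\geq 1$. The series $O(u)$ acts on the vacuum of $R^f$ by $f(u)$,
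and on $R^f$ we have
\begin{equation}\label{eq_ad}
 [\Delta_z,\bE_n^{-\ell}(w;a)]=n\,\partial_w\bE_n^{-\ell}(w;za).
\end{equation}
For $f=u$, the series $\bE_n^{-1}(w)$ acts on $S_A$ by $\bV_n(w)/\vs(w)$.
\end{lemma}

\begin{demo}{Proof}
Restriction kills the $H_0^f$-module $\kk$, so $\teta$ vanishes on it. By
\eqref{eq_curl}, on this module $O_-=0$, and $O_+(x)=0$ in $H_1^f=A[x]/(f)$. Hence
$O=f$ there.

Let $g\in H_n$. The element $\cl g$ sends the class of $h\in H_N^f$ to the class of
$hg\in H_{N+n}^f$, with $g$ in the last $n$ positions. The element $\cl{g^*}$ sends the
class of $h\in H_{N+n}^f$ to the Hattori--Stallings trace of $y\mapsto hyg$ on the right
$H_N^f$-module $H_{N+n}^f$. With $g'=\sum_{i\le n}z_ix_ig\in H_n$, it follows that
\[
 [\Delta_z,\cl g]=\cl{g'},\qquad[\Delta_z,\cl{g^*}]=-\cl{g'^*}.
\]
For $y\in A[x]^{\otimes n}$, the class of $z_iy\sigma_n$ in $\overline{H_n}$ does not
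depend on $i$, because $z_i$ can be moved around the cycle. This proves \eqref{eq_ad}
for $n\ne0$. For $n=0$ both operators are multiplications by central elements, so they
commute.

Now let $f=u$ and $n>0$. Clearly $\cl{a_1\sigma_n}$ acts by $\bP_n(a)$. To compute the
trace of $y\mapsto hya_1\sigma_n$, where $h\in A^{\otimes(N+n)}\pi$, decompose $A_{N+n}$
according to the left cosets of $S_N\times S_n$. Only the cosets corresponding to
$\pi$-stable $n$-element subsets contribute. Such a subset splits $h$ into $h'\in A_N$
and $h''\in A_n$. It contributes the class of $h'$ times the trace of
$y\mapsto h''ya_1\sigma_n$ on $A_n$.

This last trace vanishes unless $h''$ lies over an $n$-cycle. If it does, with label
$a'$, we may take $h''=a'_1\sigma_n^{-1}$. Exactly the $n$ summands
$A^{\otimes n}\sigma_n^j$ are then preserved. On each of them the map is a cyclic shift
of the factors, followed by one left multiplication by $a'$ and one right multiplication
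by $a$. Its trace is that of $y\mapsto a'ya$ on $A$, namely $\tr(a\diamond a')$. So
$\cl{(a_1\sigma_n)^*}$ acts by $\bP_{-n}(a)$. Comparing \eqref{eq_ad} with
Lemma~\ref{lem_ham}, we obtain the last assertion for all $n\ne0$.

By \eqref{eq_slide}, $O(u)$ acts on $\overline{A_N}$ as multiplication by
$u\prod_i(1-\Omega_{0i}(u-\xi_i)^{-2})$, where $0$ indicates the factor $Z$. By
\eqref{eq_Omega}, its logarithmic derivative is
\[
 u^{-1}+\sum_i\Omega_{0i}\sum_{j\ge1}2\kappa^{j-1}(u-\xi_i)^{-2j-1}.
\]
Multiplying by $e^{uw}$ and taking the residue gives
$1+\vs(w)^2\sum_i\Omega_{0i}e^{w\xi_i}$. This is $\bV_0(w)$ by \eqref{eq_V0}.
\end{demo}

Let $\Lambda$ be a supercommutative algebra and let $\theta\in\Lambda\otimes Z$ be even.
The substitution $x\mapsto x+\theta$ preserves the relations of $H_n$ and changes
\eqref{eq_inv} by a unitriangular matrix. It therefore defines an automorphism of
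$\Lambda\otimes\cH_k$, and an automorphism $\mathsf S_\theta$ of $\Lambda\otimes T_k$.
By the uniqueness of $(\teta,O)$, it fixes $\teta$ and sends $O(u)$ to $O(u-\theta)$.
Moving central elements around the cycle as above, we conclude that
\begin{equation}\label{eq_shift}
 \mathsf S_\theta\,\bE_n^k(w)=e^{\theta w}\bE_n^k(w),\qquad n\in\Z .
\end{equation}

\begin{lemma}\label{lem_detect}
Let $X\in\kk\oplus V$ have weight $n\ge0$. If $\mathsf S_\theta\phi_{-1}(X)$ kills the
vacuum of $S_A$ for all $\Lambda$ and $\theta$, then $X=0$. Consequently $\phi_{-1}$ is
injective on $\kk\oplus V$.
\end{lemma}

\begin{demo}{Proof}
If $n>0$, write $X=\sum_{r\le s}L_{n,r}(a_r)$ and take $\theta\in\kk$. By
\eqref{eq_shift}, the image of the vacuum is a polynomial in $\theta$ in which
$\theta^s$ has coefficient $p_n(a_s)$. So $a_s=0$, and $X=0$ by induction.

If $n=0$, write $\vs(w)\bE_0^{-1}(w)=1+\sum_{r\ge1}\mathbf q_rw^r/r!$. After a triangular
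change of coordinates in $V$, we have $\phi_{-1}(X)=c+\sum_{r\ge1}\mathbf q_r(a_r)$ with
$c\in\kk$. By \eqref{eq_shift} and Lemma~\ref{lem_level}, the hypothesis says that
$c+\sum_r\tr(a_r\theta^r)=0$. Take $\theta=\theta_0+\varepsilon z$, where
$\theta_0\in\kk$, $z\in Z$ is homogeneous, and $\varepsilon$ is a variable of the same
parity as $z$ with $\varepsilon^2=0$. We get $\sum_rr\theta_0^{r-1}\tr(a_rz)=0$ for all
$\theta_0$ and $z$. Hence every $a_r$ vanishes in $\bA$, and then $c=0$.

Injectivity in negative weights follows by applying $*$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{th_main}}
Let $\nabla$ be the coproduct of $S(V)$ for which $V$ is primitive. Subwords of an
ordered monomial are ordered, so Lemma~\ref{lem_prim} gives
\begin{equation}\label{eq_coalg}
 \Psi\circ\phi_k=(\phi_{k+1}\otimes\phi_{-1})\circ\nabla .
\end{equation}
We use the standard fact that, in characteristic zero, $\nabla X$ lies in
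$S(V)\otimes1+1\otimes S(V)$ only if $X\in\kk\oplus V$.

We first show, by induction on $N$ and for all $k$ at once, that $\phi_k$ is injective
on $S^{\le N}(V)$. Suppose that $\phi_k(X)=0$. If $X=c+X_1$ with $c\in\kk$ and
$X_1\in V$, then \eqref{eq_coalg} gives
$\phi_{k+1}(X)\otimes1+1\otimes\phi_{-1}(X_1)=0$. Since $T_{k+1}\ne0$, the element
$\phi_{-1}(X_1)$ is a scalar. Lemma~\ref{lem_detect} gives $X_1=0$, and then $c=0$.

If $N\ge2$, project \eqref{eq_coalg} to $(T_{k+1}/\kk)\otimes(T_{-1}/\kk)$. Only the
terms of $\nabla X$ in which both factors have degree between $1$ and $N-1$ survive. By
induction the sum of these terms is zero. So $X\in\kk\oplus V$, and hence $X=0$. With
Lemma~\ref{lem_span}, this shows that every $\phi_k$ is bijective.

It remains to verify \eqref{eq_W} in $T_k$. Consider the error
\[
 \mathbf R^k_{m,n}(v,w)=\big[\bE_m^{k}(v)^{(1)},\bE_n^{k}(w)^{(2)}\big]
 -\Omega\,\vs(nv-mw)\,\bE_{m+n}^{k}(v+w)^{(1)} .
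\]
The anti-automorphism $*$ sends $\mathbf R^k_{m,n}$ to $-\mathbf R^k_{-m,-n}$, so we may
assume that $m+n\ge0$. Fix a monomial in $v,w$ and elements $a,a'\in\bA$, and let
$R_k\in T_k$ be the corresponding coefficient of $\mathbf R^k_{m,n}$. Commutators of
primitive elements are primitive, so
\[
 \Psi(R_k)=R_{k+1}\otimes1+1\otimes R_{-1}.
\]
By \eqref{eq_coalg} and bijectivity, $R_k=\phi_k(c_k+X_k)$ with $c_k\in\kk$ and
$X_k\in V$, and
\begin{equation}\label{eq_rec}
 X_k=X_{-1},\qquad c_k=c_{k+1}+c_{-1}\qquad(k\in\Z).
\end{equation}

By Lemma~\ref{lem_level} and Proposition~\ref{prop_fock}, $\mathbf R^{-1}_{m,n}$ acts on
$S_A$ by zero. By \eqref{eq_shift} and \eqref{eq_Omega},
\[
 \mathsf S_\theta\mathbf R^{-1}_{m,n}=e^{\theta^{(1)}v+\theta^{(2)}w}\,\mathbf R^{-1}_{m,n},
\]
so $\mathsf S_\theta R_{-1}$ acts by zero as well. Lemma~\ref{lem_detect} gives
$X_{-1}=0$ and $c_{-1}=0$. Now \eqref{eq_rec} shows that $R_k=0$ for all $k$.

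The homomorphism of the theorem therefore exists. The ordered monomials span its source
and are sent to a basis of $T_k$, so it is an isomorphism. In the graded case $x$ has
degree $2d$, and the coefficient of $u^{-k-r}$ in $O(u)$ has degree $2dr$. Hence the
isomorphism preserves degrees.
\end{demo}

Theorem~\ref{th_main} and Lemma~\ref{lem_level} give the following result. The vacuum
generates $R^f$ because $\overline{H_n}\to\overline{H_n^f}$ is surjective.

\begin{theorem}\label{th_cyc}
Let $f\in Z[u]$ be monic of degree $\ell\ge1$, with even coefficients. Induction and
restriction make $R^f=\bigoplus_n\overline{H_n^f}$ a $\WA$-module of level $\ell$. It is
generated by the vacuum, which is killed by all elements of negative weight, and on which
$\bE_0(w)$ acts by $\vs(w)^{-1}\Res_u\big(e^{uw}\partial_uf/f\big)$. For $z\in Z$,
multiplication by $\sum_iz_ix_i$ satisfies
\[
 [\Delta_z,L_{n,r}(a)]=n\,L_{n,r+1}(za),\qquad n\in\Z,\ r\ge0,\ a\in\bA .
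\]
\end{theorem}

Finally let $A=\C[\G]$, with $\tr$ the coefficient of the identity. The algebras $H_n^f$
are then the cyclotomic wreath Hecke algebras of \cite{WW}. Let $K_c$ be the sum of a
conjugacy class $c$, and let $\zeta_c$ be the order of the centralizer of an element of
$c$. For an irreducible character $\g$ of degree $d_\g$, put $h_\g=|\G|/d_\g$, and let
$e_\g\in\bA$ be the class of a primitive idempotent affording the conjugate character.
Then
\[
 e_\beta\diamond e_\g=\delta_{\beta\g}h_\g e_\g,\quad \tr(e_\g)=h_\g^{-1},\quad
 \kappa e_\g=h_\g^2e_\g,\quad K_ce_\g=\frac{h_\g\,\g(c^{-1})}{\zeta_c}\,e_\g .
\]
We substitute these values in Theorem~\ref{th_cyc} and \eqref{eq_vir}.

\begin{corollary}
Put $\widetilde a_n(\g)=L_{-n,0}(e_\g)$ and $L_n^\g=h_\g^{-1}L_{-n,1}(e_\g)$. On $R^f$ we
have
\begin{gather*}
 [\widetilde a_m(\beta),\widetilde a_n(\g)]=\ell\,m\,\delta_{\beta\g}\delta_{m,-n},\qquad
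 [\Delta_{K_c},\widetilde a_n(\g)]=-\frac{n|\G|^2\g(c^{-1})}{d_\g^2\,\zeta_c}\,L_n^\g,\\
 [L_m^\beta,L_n^\g]=\delta_{\beta\g}\Big((m-n)L_{m+n}^\g
 +\ell\,\frac{m^3-m}{12}\,\delta_{m,-n}\Big).
\end{gather*}
\end{corollary}

When $f=u$, the element $\sum_i(K_c)_i\,\xi_i$ is the class sum $K_{\la_c}$ of
\cite{FW}. In that case the coefficient of $w$ in Theorem~\ref{th_conv} is
\cite[Theorem~3]{FW}, and the corollary is \cite[Theorem~4]{FW}.

\end{document}
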